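\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lm}[dfn]{Lemma}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{para}[dfn]{}
\newtheorem*{introall}{Theorem \ref{all}}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{intromin}{Theorem \ref{min}}
\newtheorem*{introrange}{Theorem \ref{range}}
\numberwithin{equation}{dfn}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\bd}{\mathbf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\cO}{\mathcal O}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\mn}{\mathrm{min}}
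\newcommand{\zar}{/_{\mathrm{ZAR}}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Unipotent representations of arbitrary dimension]{Quasi-projective moduli of unipotent representations of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a unipotent group over a field of characteristic zero. Dan-Cohen proved that its nondegenerate representations of dimension $n$ are parametrized by an algebraic space, and that this space is quasi-projective when $n\le w+1$, where $w$ is the width of $G$. We prove quasi-projectivity for every $n$. More generally, flag representations have quasi-projective moduli once the dimensions of the automorphism groups of their subrepresentations are fixed, and a version of this holds for arbitrary representations. When the automorphism group is two-dimensional no condition on subrepresentations is needed, while for each larger dimension some condition is. We end with a sharp bound on the dimension of a nondegenerate representation.
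\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to remove the bound on the dimension from a theorem of Dan-Cohen. Let $G$ be a unipotent group over a field $k$ of characteristic zero, with Lie algebra $\g$. A representation of $G$ is \emph{flag} if its socle series is a full flag. It is \emph{nondegenerate} if moreover its proper subquotients are nondegenerate and its automorphism group is as small as these conditions allow. The extension classes of the two-dimensional subquotients of a flag representation of dimension $n$ give $n-1$ points of $\mathbb P\g^\ab$, its \emph{constellation}. The \emph{width} $w$ of $G$ is the greatest length of a constellation consisting of distinct points.

Dan-Cohen shows in \cite{DC} that the fppf sheaf $M_n^\nd(G)$ of isomorphism classes of nondegenerate representations is an algebraic space. His main theorem \cite[Theorem 9.12]{DC} is that $M_n^\nd(G)$ is a quasi-projective scheme if $n\le w+1$. In that range the relevant unipotent group acts freely modulo its center. Beyond it the stabilizers grow, and he suggests that $n\le 2w+2$ might be within reach of a more elaborate argument \cite[Remark 9.13]{DC}. We prove that $M_n^\nd(G)$ is quasi-projective for all $n$, and we construct such moduli spaces for degenerate representations as well.

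The general theory of non-reductive quotients has grown considerably since \cite{DC}, but it does not give this result. The closest statements are the $\hat U$-theorem \cite{BDHK} and its extensions \cite{Mo,HHJ,CM}. In the form given by Cooper and Modin \cite[Theorem 1.4]{CM}, one assumes that a grading one-parameter subgroup contracts the scheme onto its fixed locus and that the unipotent stabilizers are flat. The quotient by the unipotent group is then affine over the fixed locus. For us the hypothesis would say that a representation has as many automorphisms as its associated graded. Both hypothesis and conclusion can fail for nondegenerate representations (\ref{nonaffine}).

In the theory of finite-dimensional algebras, flag representations are called uniserial. The criterion of Bongartz and Huisgen-Zimmermann \cite[Theorem A(1)]{BH} yields a quotient, in our setting, when the endomorphism rings have the largest possible dimension $n$. There are also general procedures for cutting a variety into pieces which have quotients or separating invariants; see Greuel and Pfister \cite{GP}, and Bongartz and Friedland \cite{BF}. Our point is that loci prescribed in advance by a few dimensions need no further cutting.

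Here is an outline, with the main statements and an indication of the proofs. In section \ref{Strata} we attach to a representation $r$ on $E$, with socle series $E_1\subset\dots\subset E_s$, the numbers
\[
d_i=\dim E_i/E_{i-1},\qquad h_{i,j}=\dim\Hom_\g(E_i/E_j,E_i)\quad(1\le j<i),\qquad a_i=h_{i,1},
\]
with $a_1=0$. We call $\bd$ the \emph{shape} and $(h_{i,j})$ the \emph{profile} of $r$. For a flag representation, $a_i+1$ is the dimension of the automorphism group of $E_i$. Fixing $\bd$ and $\ba$ defines finitely many strata in each dimension, and they carry natural scheme structures.

In section \ref{Framed} we construct the moduli space of framed representations in a stratum, one block column at a time. Once all columns but the last are fixed, the equivalence classes of last columns are affine subspaces of constant dimension. They can therefore be recorded in a Grassmannian. Reduction by blocks goes back to Belitskii's algorithm \cite{Se} and is used for parabolic quotients by Hoskins and Jackson \cite{HJ}; our charts are linear slices, as in \cite[\S9]{DC}. In section \ref{Qaff} we show that certain minors are invariant functions, and deduce that the framed spaces are quasi-affine if the shape is that of a flag or the profile is constant. Invariant minors also play a role in \cite{GP}. In section \ref{Moduli} we remove the framing.

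\begin{introall}
For all $\bd$ and $\ba$, the representations in the corresponding stratum, equipped with a basis of their invariants, are parametrized by a separated scheme $M_{\bd,\ba}$ whose reduction is quasi-projective. Every subscheme on which the profile is constant is quasi-projective. For flag representations $M_{\bd,\ba}$ itself is quasi-projective.
\end{introall}

If the invariants are one-dimensional, as they are for flag representations, the basis is irrelevant. The nondegenerate locus lies in a single stratum, and we obtain our main result.

\begin{intromain}
For every $n$, the space $M^\nd_n(G)$ is a quasi-projective scheme, and it is the sheaf of isomorphism classes already in the Zariski topology. The constellation map $M_n^\nd(G)\to(\mathbb P\g^\ab)^{n-1}$ is quasi-affine.
\end{intromain}

Section \ref{Minimal} asks whether conditions on subrepresentations are needed at all.

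\begin{intromin}
For every $n\ge2$, the flag representations of dimension $n$ with two-dimensional automorphism group form a quasi-projective scheme.
\end{intromin}

\noindent This strengthens Dan-Cohen's theorem even in its own range $n\le w+1$, where it says that the recursive clause in the definition of nondegeneracy may be dropped. If two is replaced by any larger number, separatedness can fail (\ref{nonsep}).

Section \ref{Beyond} measures how far past $w+1$ nondegenerate representations go.

\begin{introrange}
Suppose that $w\ge2$ and that $\g$ has nilpotency class $d$. Then $M_n^\nd(G)$ is empty for $n>d+1$. For each $d\ge4$ there is a group of width $3$ and class $d$ for which $M_n^\nd(G)$ is nonempty for all $n\le d+1$.
\end{introrange}

\noindent Thus Theorem \ref{main} has content arbitrarily far beyond the width, while in high dimensions it is Theorem \ref{all} that describes the flag representations of a given group. We also show that ``quasi-affine'' in Theorem \ref{main} cannot be improved to ``affine''.

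One point is left open. For shapes other than flags, we do not know whether $M_{\bd,\ba}$ is quasi-projective together with its nilpotents when the profile varies. This does not affect the other statements.

\subsection*{Notations and conventions}

\begin{para}
Throughout, $\g$ is a finitely generated Lie algebra over a field $k$, whose characteristic is arbitrary until section \ref{Beyond}. Its descending central series is $\g=\g^{(1)}\supset\g^{(2)}\supset\cdots$. Nilpotent representations of dimension at most $n$ factor through $\g/\g^{(n)}$, so we may assume $\g$ finite-dimensional. In characteristic zero, families of representations of a unipotent group are the same as families of nilpotent representations of its Lie algebra \cite[\S10]{DC}. We therefore state everything for $\g$. Matrix units are written $e_{i,j}$.
\end{para}

\begin{para}
Functors are defined on affine $k$-schemes. We write $X/U$ for a presheaf quotient and $X\zar U$ for its Zariski sheafification. Subschemes are locally closed, $Q_f$ is the locus in $Q$ where a function $f$ is invertible, and $C_T=C\otimes\cO_T$ for a vector space $C$.

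A map of vector bundles has \emph{constant rank} $\rho$ if its image is a subbundle of rank $\rho$, that is, locally a free direct summand. Its kernel is then a subbundle, and both commute with base change. The condition is represented by the subscheme where the minors of size $\rho+1$ vanish and those of size $\rho$ generate the unit ideal. Over a reduced base it can be checked on fibers.
\end{para}

\begin{para}\label{facts}
We use the following standard facts about schemes of finite type over $k$; see \cite[\S\S4.5, 4.6, 5.1]{EGA2} and \cite[8.11.2]{EGA4}.
\begin{itemize}
\item[(a)] $Q$ is quasi-affine if and only if $\cO_Q$ is ample, and if and only if $Q_\red$ is quasi-affine \cite[4.5.14]{EGA2}.
\item[(b)] If $Q$ is covered by quasi-affine open sets $Q_f$ with $f\in\Gamma(Q,\cO_Q)$, then $Q$ is quasi-affine.
\item[(c)] Monomorphisms are quasi-affine, and ample line bundles pull back to ample line bundles under quasi-affine morphisms.
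\item[(d)] If $\Lambda$ is relatively ample for $\pi:Q\to Q'$ and $\Lambda'$ is ample on $Q'$, then $\Lambda\otimes\pi^*\Lambda'^{\otimes m}$ is ample for large $m$.
\end{itemize}
\end{para}

\section{Shapes and strata}\label{Strata}

\begin{dfn}
Let $r$ be a nilpotent representation on a finite-dimensional vector space $E$ over a field containing $k$. Its socle series is given by $E_0=0$ and $E_{i+1}=\{e: r(\g)e\subset E_i\}$. If $s$ is least with $E_s=E$, the \textbf{shape} of $r$ is $\bd=(d_1,\dots,d_s)$, where $d_i=\dim E_i/E_{i-1}$. As in \cite{DC}, we write $r_i$, $r^j$ and $r^j_i$ for the representations on $E_i$, $E/E_j$ and $E_i/E_j$. The representation is \textbf{flag} if all $d_i$ equal $1$.
\end{dfn}

\begin{para}\label{coords}
Fix $\bd$, and put $V_i=k^{d_i}$ and $V=V_1\oplus\dots\oplus V_s$. Let $P\subset GL(V)$ be the group of block upper triangular matrices, $\n_\bd$ the algebra of strictly block upper triangular matrices, and $U=1+\n_\bd$. The $(i,i+1)$ block of a homomorphism $r:\g\to\n_\bd$ vanishes on brackets, so it is a map
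\[
\ka_i:V_{i+1}\to(\g^\ab)^\vee\otimes V_i .
\]
Let $X_\bd$ be the open subscheme of the affine scheme $\Hom_{\mathrm{Lie}}(\g,\n_\bd)$ on which all the $\ka_i$ are injective. For $r\in X_\bd(T)$ the $\ka_i$ are split injections. Hence the socle series of $r$ is the standard filtration of $V_T$, and remains so after any base change.

A \textbf{family of shape} $\bd$ is a representation on a vector bundle which is Zariski locally isomorphic to a point of $X_\bd$. It is \textbf{framed} if the graded pieces of its socle series are trivialized. Isomorphisms between points of $X_\bd(T)$ lie in $P(T)$, and framed isomorphisms lie in $U(T)$. Since filtrations split over an affine base, $X_\bd/U$ is the functor of isomorphism classes of framed families.

For $\bd=(1,\dots,1)$ of length $n$, we write $\n_n$ and $U_n$ for $\n_\bd$ and $U$. Then $X_\bd$ is the scheme $X_n^\fl$ of \cite{DC}. We denote the matrix entries of $r$ by $\la_{i,j}\in\g^\vee$, so that $\ka_i=\la_{i,i+1}$.
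\end{para}

\begin{para}\label{flatness}
For $r\in X_\bd(T)$ let $N(r)$ be the kernel of
\[
\Psi_r:(\n_\bd)_T\to\Hom(\g,\n_\bd)_T,\qquad\phi\mapsto[\phi,r(\cdot)] .
\]
The stabilizer $U(r)$ of $r$ in $U_T$ has $T'$-points $1+N(r_{T'})$. As a scheme it is the spectrum of the symmetric algebra on the cokernel of $\Psi_r^\vee$. So $U(r)$ is flat of relative dimension $a$ if and only if $\Psi_r$ has constant rank $\dim\n_\bd-a$. In that case $N(r)$ is a subbundle of rank $a$ which commutes with base change. For flag representations $\Aut r=\mathbb G_m\times U(r)$ \cite[Proposition 3.3]{DC}.
\end{para}

\begin{dfn}
For $\ba=(a_1,\dots,a_s)$, the \textbf{stratum} $X_{\bd,\ba}\subset X_\bd$ is the $P$-invariant subscheme of those $r$ for which $U(r_i)$ is flat of relative dimension $a_i$ for every $i$.
\end{dfn}

\begin{dfn}
For $r$ defined over a field and $j\ge1$, let $N^j(r)$ be the set of $\phi\in N(r)$ which kill $E_j$. The \textbf{profile} of $r$ is the collection of numbers $h_{i,j}=\dim N^j(r_i)$ for $1\le j<i\le s$.
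\end{dfn}

An endomorphism of $r$ which kills $E_1$ maps $E_i$ into $E_{i-1}$, by induction on $i$. Hence $N^j(r)=\Hom_\g(E/E_j,E)$ and $N^1(r)=N(r)$, in agreement with the introduction. The $h_{i,j}$ are upper semicontinuous in families.

\begin{dfn}
Let $r$ be a flag representation of dimension $n$ over a field. Borrowing a term from the combinatorics of words, we call an integer $l$ with $2\le l\le n-1$ a \textbf{border} of $r$ if $r_l\cong r^{n-l}$.
\end{dfn}

The first part of the next lemma is due to Bongartz and Huisgen-Zimmermann \cite[\S4]{BH}, who work over an algebraically closed field. We include a short proof.

\begin{lm}\label{flaglemma}
Let $r$ be a flag representation of dimension $n$ over a field.
\begin{itemize}
\item[(i)] The algebra $N(r)$ is commutative.
\item[(ii)] If $n\ge2$, then $\dim N(r)$ is one more than the number of borders of $r$.
\end{itemize}
\end{lm}

\begin{proof}
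The only subrepresentations are the $E_i$, and all subquotients are flag \cite[Proposition 2.7]{DC}.

(i) We use induction on $n$. Every endomorphism is a scalar plus an element of $N(r)$, so the assertion is equivalent to commutativity of the whole endomorphism ring. Let $\phi,\psi\in N(r)$, named so that $\ker\phi\subset\ker\psi$. Then $\psi(E)\subset\phi(E)$ by counting dimensions, so $\psi=\theta\phi$ for an endomorphism $\theta$ of $\phi(E)$. By induction $\theta$ commutes with the restriction of $\phi$ to $\phi(E)$. Thus $\phi\psi=\phi\theta\phi=\theta\phi\phi=\psi\phi$.

(ii) For $1\le j\le n-1$, the space $N^j(r)/N^{j+1}(r)$ embeds in the line $\Hom(E_{j+1}/E_j,E_1)$. It is nonzero exactly when some endomorphism has kernel $E_j$, that is, when $r^j\cong r_{n-j}$. This always holds for $j=n-1$. For smaller $j$ it says that $n-j$ is a border.
\end{proof}

\section{Moduli of framed representations}\label{Framed}

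In this section and the next, $\bd$ and $\ba$ are fixed and $X=X_{\bd,\ba}$.

\begin{thm}\label{framed}
The presheaf $M^\fr=X/U$ is represented by a separated scheme of finite type over $k$.
\end{thm}

Paragraphs \ref{column}--\ref{charts} contain the proof, which is by induction on $s$. For $s=1$ the scheme $X$ is a point or empty and $U$ is trivial, so let $s\ge2$.

\begin{para}\label{column}
A prime will denote the object obtained by omitting the last block. Thus $V'=V_1\oplus\dots\oplus V_{s-1}$, and $M'=X'/U'$ is a scheme by induction. Write a point of $X(T)$ as
\[
r=\begin{pmatrix}r'&\xi\\0&0\end{pmatrix}=(r',\xi),\qquad \xi\in C_T,\qquad C=\Hom(\g,\Hom(V_s,V')).
\]
Let $\h=N(r')\oplus\Hom(V_s,V')_T$. This is a subbundle of $(\n_\bd)_T$ which depends only on $r'$. It is closed under matrix multiplication, since $(\nu,b)(\mu,c)=(\nu\mu,\nu c)$. The restriction of $\Psi_r$ to $\h$ is the map
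\[
\delta_\xi:\h\to C_T,\qquad \delta_\xi(\nu,b)=\nu\xi-r'b ,
\]
where the right side sends $v\in\g$ to $\nu\xi(v)-r'(v)b$. Let $D(r)$ be its image, and put
\[
\rho=a_{s-1}+d_s\dim V'-a_s .
\]
\end{para}

\begin{lm}\label{orbit}
Let $T$ be affine and $r=(r',\xi)\in X(T)$.
\begin{itemize}
\item[(i)] The map $\delta_\xi$ has constant rank $\rho$.
\item[(ii)] For $\xi_1\in C_T$, the pair $(r',\xi_1)$ is conjugate to $r$ under $U(T)$ if and only if $\xi_1$ lies in $\Pi(r):=\xi+D(r)$. In that case $\Pi(r',\xi_1)=\Pi(r)$.
\end{itemize}
\end{lm}

\begin{proof}
(i) The kernel of $\delta_\xi$ is $N(r)$, and the same holds after any base change. Being a subbundle of $(\n_\bd)_T$ contained in $\h$, it is a subbundle of $\h$. The map $\h/N(r)\to C_T$ is then a map of vector bundles which is injective on every fiber. So its image is a subbundle, of rank $\rho$.

(ii) For $u=\left(\begin{smallmatrix}1+\nu&b\\0&1\end{smallmatrix}\right)$, the equation $ur=(r',\xi_1)u$ says that $\nu\in N(r')$ and $\xi_1=\xi+\delta_\xi(\nu,b)$. As $T$ is affine, every section of $D(r)$ comes from a section of $\h$. Thus the sections of $\Pi(r)$ form the equivalence class of $\xi$, and both assertions follow.
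\end{proof}

\begin{para}\label{grass}
Let $S\to M'$ be a morphism from an affine scheme of finite type. Since $M'$ is a presheaf quotient, it lifts to a point $r'\in X'(S)$, which we fix. Let $Y\subset C\times S$ be the subscheme of those $\xi$ with $(r',\xi)\in X$, and let $Q=M^\fr\times_{M'}S$. Every element of $U'$ extends to an element of $U$, so every point of $Q$ is represented by a point of $Y$.

Let $\mathbb G$ be the scheme of affine subspaces of dimension $\rho$ in $C$. It is open in the Grassmannian of $(\rho+1)$-planes in $C\oplus k$. By Lemma \ref{orbit},
\[
\Pi:Q\to\mathbb G\times S
\]
is a well-defined injection of functors.

We claim that $Q$ is a Zariski sheaf. Let $T$ be affine over $S$, and let $\Pi_0\in\mathbb G(T)$ lie in $Q$ locally on $T$. Being a torsor under a vector bundle on an affine scheme, $\Pi_0$ has a section $\xi$. By Lemma \ref{orbit}(ii), $(r',\xi)$ is locally conjugate to a point of $X$. Hence it is a point of $X$, and $\Pi(r',\xi)=\Pi_0$. This proves the claim.
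\end{para}

\begin{para}\label{charts}
Fix a basis of $C$. For each coordinate projection $p:C\to k^\rho$, let $Q_p\subset Q$ be the open subfunctor on which $p$ maps $D(r)$ isomorphically onto $\cO^\rho$. These finitely many subfunctors cover $Q$. Over $Q_p$, the affine subspace $\Pi(r)$ has exactly one section killed by $p$. So $Q_p$ is represented by the subscheme
\[
Y_p=\{\xi\in Y: p\xi=0\text{ and }p|_{D(r',\xi)}\text{ is an isomorphism}\}
\]
of $C\times S$. It follows that $Q$ is a scheme of finite type. It is separated because it admits a monomorphism to $\mathbb G\times S$.

Letting $S$ run over the affine open subschemes of $M'$, we conclude that $M^\fr\to M'$ is represented by a separated morphism of finite type. Theorem \ref{framed} follows. \qed
\end{para}

\begin{rmk}\label{sub}
If $Z\subset X$ is a $U$-invariant subscheme, then $Z/U$ is a subscheme of $M^\fr$. Indeed, its pullback to an affine scheme over $M^\fr$ is the preimage of $Z$ under any lift to $X$.
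\end{rmk}

\section{Quasi-affineness}\label{Qaff}

\begin{thm}\label{qaff}
Let $Z$ be a subscheme of $M^\fr$. Assume either that
\begin{itemize}
\item[(A)] $\bd=(1,\dots,1)$, or that
\item[(B)] the profile is constant on $Z$.
\end{itemize}
Then $Z$ is quasi-affine.
\end{thm}

This is proved in \ref{setup}--\ref{finish}, again by induction on $s$. We keep the notation of section \ref{Framed}.

\begin{para}\label{setup}
By \ref{facts}(a) we may assume that $Z$ is reduced. In case (A) let $Z'=M'_\red$. In case (B) let $Z'$ be the reduced subscheme of $M'$ whose points have the profile $(h_{i,j})_{i<s}$ obtained by truncating that of $Z$. Then $Z$ maps to $Z'$, which is quasi-affine by induction. It therefore suffices to show that the preimage $Z_S\subset Z$ of an affine open subscheme $S\subset Z'$ is quasi-affine.

Choose $r'$ over $S$, and form $Y$ and $Q$ as in \ref{grass}, so that $Z_S$ is a reduced subscheme of $Q$. Fix a point $z\in Z_S$ and a projection $p$ with $z\in Q_p$. Let $\xi_0\in Y_p$ be the point representing $z$.

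We will choose sections $\eta_1,\dots,\eta_\rho$ of $\h$ over $S$ such that
\[
\omega(\xi)=\delta_\xi(\eta_1)\wedge\dots\wedge\delta_\xi(\eta_\rho)\in\textstyle\bigwedge^\rho C
\]
is nonzero at $\xi_0$, and such that $\omega(\xi_1)=\omega(\xi)$ whenever $\xi$ and $\xi_1$ are field-valued points of $Y$ with the same image in $Z_S$. For such a pair we have $\xi_1=\xi+\delta_\xi(\theta)$ with $\theta=(\mu,c)$ in the fiber of $\h$. Since elements of $N(r')$ commute with $r'$, a direct computation gives
\begin{equation}\label{change}
\delta_{\xi_1}(\eta)=\delta_\xi(\eta)+\delta_\xi(\eta\theta)\qquad\text{for all }\eta\in\h .
\end{equation}
\end{para}

\begin{para}
\emph{Case (A).} Let $B=\{r'b: b\in\Hom(V_s,V')\}$. Its fibers have constant dimension $d_s(\dim V'-d_1)$, and $B\subset D(r',\xi)$ for every $\xi$. Choose the $\eta_l$ so that the $\delta_{\xi_0}(\eta_l)$ form a basis of $D(r',\xi_0)$, with $\dim B$ of them of the form $(0,b)$ and the others of the form $(\nu,0)$.

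The vectors $\delta_\xi(0,b)$ lie in $B$ and do not depend on $\xi$. So $\omega(\xi)$ depends on the remaining vectors only through their classes in $D(r',\xi)/B$. By \eqref{change} and Lemma \ref{flaglemma}(i),
\[
\delta_{\xi_1}(\nu,0)\equiv(\nu+\nu\mu)\xi=(1+\mu)\,\delta_\xi(\nu,0)\pmod B .
\]
Left multiplication by $\mu$ is nilpotent. It preserves $B$ and $D(r',\xi)$, because $\mu\,\delta_\xi(\nu,b)=\delta_\xi(\mu\nu,\mu b)$. Hence $1+\mu$ has determinant $1$ on $D(r',\xi)/B$, and $\omega(\xi_1)=\omega(\xi)$.
\end{para}

\begin{para}
\emph{Case (B).} Since $S$ is reduced and the profile is constant on it, the spaces $N^j(r')$ form subbundles of $N(r')$. Put
\[
\h^j=N^j(r')\oplus\Hom(V_s,V')_S\quad(1\le j\le s-1),\qquad\h^s=0 .
\]
Note that $\h^1=\h$, that $N^{s-1}(r')=0$, and that $\h^j\h\subset\h^{j+1}$ on fibers.

For a field-valued point $\xi$ over $Z_S$ put $D^j_\xi=\delta_\xi(\h^j)$. If $j\le s-1$, the kernel of $\delta_\xi$ on $\h^j$ is $N^j(r',\xi)$, which has dimension $h_{s,j}$. So $m_j=\dim D^j_\xi/D^{j+1}_\xi$ does not depend on $\xi$. For each $j$ choose $m_j$ sections of $\h^j$ whose images form a basis of $D_{\xi_0}^j/D_{\xi_0}^{j+1}$, and let the $\eta_l$ be all of these sections.

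Then $\omega(\xi_0)\ne0$. For any $\xi$ over $Z_S$, the product $\omega(\xi)$ depends only on the classes of its factors in the corresponding quotients $D^j_\xi/D^{j+1}_\xi$. By \eqref{change}, replacing $\xi$ by $\xi_1$ changes the factor coming from a section of $\h^j$ by an element of $D_\xi^{j+1}$. Thus $\omega(\xi_1)=\omega(\xi)$.
\end{para}

\begin{para}\label{finish}
In either case consider the regular function $f=(\bigwedge^\rho p)(\omega)$ on $Y$. It restricts to a function on each of the open sets $Z_S\cap Q_q$, through the isomorphism $Q_q\cong Y_q$. On overlaps these functions have the same value at every point. As $Z_S$ is reduced, they glue to a function $f$ on $Z_S$.

By construction $f(z)\ne0$. Wherever $f$ is nonzero, $p$ is an isomorphism on $D(r)$. Hence $(Z_S)_f$ is a subscheme of $Y_p\subset C\times S$, and so is quasi-affine. Since $z$ was arbitrary, $Z_S$ is quasi-affine by \ref{facts}(b). This proves Theorem \ref{qaff}. \qed
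\end{para}

\section{Moduli of nondegenerate representations}\label{Moduli}

\begin{para}\label{gamma}
Let $L=\prod_{i\ge2}GL(V_i)$, and let $P_1=U\rtimes L$ be the subgroup of $P$ acting trivially on $V_1$. For a $P_1$-invariant subscheme $Z\subset X_\bd$, the quotient $Z\zar P_1$ is the Zariski sheaf of isomorphism classes of families in $Z$ with a basis of $E_1$. If $d_1=1$, then $P=\mathbb G_m\times P_1$ and the scalars act trivially. In that case $Z\zar P_1=Z\zar P$ is simply the sheaf of isomorphism classes.

Let $\widetilde\Gamma$ be the scheme of tuples of injections $(\ka_1,\dots,\ka_{s-1})$ as in \ref{coords}. Let $\Gamma$ be the scheme of sequences of vector spaces
\[
W_1=V_1,\qquad W_{i+1}\subset(\g^\ab)^\vee\otimes W_i,\qquad\dim W_i=d_i .
\]
It is a tower of Grassmann bundles, hence projective. A point of $\widetilde\Gamma$ is the same as such a sequence together with isomorphisms $V_i\cong W_i$ for $i\ge2$. Thus $\widetilde\Gamma\to\Gamma$ is a Zariski locally trivial $L$-torsor. For flag representations $\Gamma=(\mathbb P\g^\ab)^{n-1}$, and $X_\bd\to\Gamma$ is the constellation map.
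\end{para}

\begin{lm}\label{unframe}
Let $Z\subset X_\bd$ be a $P_1$-invariant subscheme such that $Z^\fr=Z\zar U$ is a separated scheme of finite type. Then so is $\overline Z=Z\zar P_1$. Locally over $\Gamma$, the map $Z^\fr\to\overline Z$ has a section which is an immersion. If $Z^\fr$ is quasi-affine, then $\overline Z\to\Gamma$ is quasi-affine, and $\overline Z$ is quasi-projective.
\end{lm}

\begin{proof}
The $\ka_i$ are $U$-invariant and define an $L$-equivariant map $\ka:Z^\fr\to\widetilde\Gamma$. Let $\sigma$ be a section of $\widetilde\Gamma$ over an affine open $\Omega\subset\Gamma$. The part of $Z^\fr$ over $\Omega$ is then $L\times\ka^{-1}(\sigma\Omega)$. So the part of $\overline Z=Z^\fr\zar L$ over $\Omega$ is represented by the subscheme $\ka^{-1}(\sigma\Omega)$ of $Z^\fr$. All the assertions follow, the last by \ref{facts}(c).
\end{proof}

\begin{thm}\label{all}
For all $\bd$ and $\ba$, the sheaf $M_{\bd,\ba}=X_{\bd,\ba}\zar P_1$ is a separated scheme of finite type. Moreover:
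\begin{itemize}
\item[(i)] If $\bd=(1,\dots,1)$, then $M_{\bd,\ba}$ is quasi-affine over $(\mathbb P\g^\ab)^{n-1}$, hence quasi-projective.
\item[(ii)] Every subscheme of $M_{\bd,\ba}$ on which the profile is constant is quasi-affine over $\Gamma$, hence quasi-projective.
\item[(iii)] The reduced scheme $(M_{\bd,\ba})_\red$ is quasi-projective.
\end{itemize}
\end{thm}

\begin{proof}
Everything except (iii) follows from Theorem \ref{framed}, Remark \ref{sub}, Theorem \ref{qaff} and Lemma \ref{unframe}.

For (iii), let $r\in X_{\bd,\ba}(T)$ and $2\le i\le s$. The bundle $D(r_i)$ consists of the commutators $[\eta,r_i(\cdot)]$, where $\eta$ lowers the filtration of $E_i$ and commutes with $r$ on $E_{i-1}$. It is therefore functorial for isomorphisms. An element of $P_1(T)$ fixing $r$ lies in $U(T)$, since $L$ acts freely on $\widetilde\Gamma$, and so it acts unipotently on the fibers of $D(r_i)$. If $T$ is reduced, it acts trivially on $\det D(r_i)$. Consequently the line bundles $\det D(r_i)^{-1}$ attached to local lifts glue to a line bundle $\Lambda_i$ on $(M_{\bd,\ba})_\red$. The same construction on $M^\fr_\red$ gives the pullback of $\Lambda_i$, which we also call $\Lambda_i$.

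Let $S$ be an affine open subscheme of $M'_\red$, and use the notation of \ref{grass}. Two local lifts $\xi,\xi_1$ of a map to $Q_\red$ define the same subbundle $D\subset C\otimes\cO$. An element of $U$ conjugating one to the other acts on $D$ by left multiplication by some $1+\mu$, with determinant $1$. Hence on $Q_\red$ the bundle $\Lambda_s$ is the pullback under $\Pi$ of the Pl\"ucker bundle of $\mathbb G$. It is ample there by \ref{facts}(c). Thus $\Lambda_s$ is relatively ample for $M^\fr_\red\to M'_\red$.

By induction and \ref{facts}(d), some product $\Lambda=\bigotimes\Lambda_i^{\otimes m_i}$ is ample on $M^\fr_\red$. The local sections of Lemma \ref{unframe} show that $\Lambda$ is relatively ample for $(M_{\bd,\ba})_\red\to\Gamma$. A further application of \ref{facts}(d) finishes the proof.
\end{proof}

\begin{rmk}
When $d_1>1$, the basis of $E_1$ cannot simply be forgotten. For $\bd=(2,1)$ the profile is constant, and the isomorphism classes are the orbits of $GL(V_1)$ on the space of lines in $(\g^\ab)^\vee\otimes V_1$. Tensors of rank two degenerate to tensors of rank one, so these orbits need not be closed.
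\end{rmk}

\begin{para}\label{nondeg}
We recall the definition of nondegeneracy from \cite[4.1, 4.2, 4.12]{DC}. The representation of dimension one is nondegenerate. A flag representation $r$ of dimension $n\ge2$ over a field is \textbf{nondegenerate} if $r_{n-1}$ and $r^1$ are, and if $\dim\Aut r$ is minimal among such representations over all extensions of $k$. This minimum is written $A(\g,n)$; it is undefined when there are no such representations. Unwinding the recursive definition for families, a flag family is nondegenerate if and only if, for all $0\le j<i\le n$, the group $\Aut r^j_i$ is flat of relative dimension $A(\g,i-j)$.

Let $X_n^\nd\subset X_n^\fl$ be the functor of such families, and $\mathcal M_n^\nd(\g)$ their stack. By \cite[Propositions 6.20 and 7.3]{DC}, the moduli space $M_n^\nd(\g)$ and its framed version $M_n^{\mathrm{fnd}}(\g)$ are the fppf sheaves associated to $X_n^\nd/P$ and $X_n^\nd/U$.
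\end{para}

\begin{thm}\label{main}
For every $n$, the Zariski sheaf of isomorphism classes of $\mathcal M^\nd_n(\g)$ is a quasi-projective scheme, and it coincides with $M_n^\nd(\g)$. The constellation map
\[
M_n^\nd(\g)\to(\mathbb P\g^\ab)^{n-1}
\]
is quasi-affine, so the pullback of $\cO(1,\dots,1)$ is ample. The scheme $M_n^{\mathrm{fnd}}(\g)$ is quasi-affine, and its points with values in any affine scheme are the isomorphism classes of framed nondegenerate families.
\end{thm}

\begin{proof}
We may assume that $X_n^\nd$ is nonempty. Put $\bd=(1,\dots,1)$ and $a_i=A(\g,i)-1$. By \ref{flatness} and \ref{nondeg}, $X_n^\nd$ is a $P$-invariant subscheme of $X_{\bd,\ba}$. By Remark \ref{sub} and Theorem \ref{qaff}(A), the presheaf $X_n^\nd/U$ is a quasi-affine scheme. By Lemma \ref{unframe}, $X_n^\nd\zar P$ is a scheme which is quasi-affine over $(\mathbb P\g^\ab)^{n-1}$. Schemes are fppf sheaves, so these two quotients are $M_n^{\mathrm{fnd}}(\g)$ and $M_n^\nd(\g)$.
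\end{proof}

In particular, $M_n^\nd(\g)$ carries universal families Zariski locally. Its points over any field are the isomorphism classes of nondegenerate representations defined over that field.

\section{Two-dimensional automorphism groups}\label{Minimal}

Let $n\ge2$, and write $X_n$ for the affine scheme $\Hom_{\mathrm{Lie}}(\g,\n_n)$. The subgroup $1+ke_{1,n}$ of $U_n$ acts trivially on it. Let $\overline U_n$ be the quotient group. Let $X_n^\mn\subset X_n^\fl$ be the open subscheme where $\dim\Aut r=2$. By Lemma \ref{flaglemma}(ii), its points are the flag representations without borders. On it $\Psi_r$ is fiberwise injective modulo $e_{1,n}$, so the automorphism group is automatically flat.

\begin{thm}\label{min}
For every $n\ge2$, the sheaf $X_n^\mn\zar U_n$ is a quasi-affine scheme. The sheaf of isomorphism classes $M_n^\mn=X_n^\mn\zar P$ is quasi-affine over $(\mathbb P\g^\ab)^{n-1}$, hence a quasi-projective scheme.
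\end{thm}

For $n\le w+1$ we have $A(\g,n)=2$, and $M_n^\nd$ is an open subscheme of $M_n^\mn$. It is in general a proper one \cite[4.11]{DC}. The scheme $X_n^\mn$ usually meets several strata, so a different induction is required. It occupies \ref{split}--\ref{minproof}, and begins with the analog of the fact that an unbordered word with at least two letters is a product of two unbordered words.

\begin{lm}\label{split}
Let $r$ be a flag representation of dimension $n\ge3$ over a field, without borders. There is an $m$ with $2\le m\le n-1$ such that neither $r_m$ nor $r^{m-1}$ has a border.
\end{lm}

\begin{proof}
Let $m\le n-1$ be the largest integer such that $r_m$ has no border. Then $m\ge2$. Suppose that $r^{m-1}$ has a border $l$, and put $m'=m-1+l$. Thus $m<m'\le n-1$ and $r^{m-1}_{m'}\cong r^{n-l}$. By the choice of $m$, the representation $r_{m'}$ has a border $q$, so that $r_q\cong r^{m'-q}_{m'}$.

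If $q\le l$, pass to $q$-dimensional quotients in the first isomorphism. This gives $r^{m'-q}_{m'}\cong r^{n-q}$, so $q$ is a border of $r$.

If $q>l$, put $q'=q-l+1$, so that $2\le q'\le m-1$. Passing to $q'$-dimensional subrepresentations in the second isomorphism gives $r_{q'}\cong r^{m-q'}_m$. So $q'$ is a border of $r_m$. Either case is a contradiction.
\end{proof}

\begin{prop}\label{slice}
For each point $x$ of $X_n^\mn$ there are a $U_n$-invariant function $f$ on $X_n$ with $f(x)\ne0$, and a closed subscheme $S\subset(X_n)_f$, such that the action map $\overline U_n\times S\to(X_n)_f$ is an isomorphism.
\end{prop}

\begin{proof}
For $n=2$ the group $\overline U_2$ is trivial and we take $f=1$. Let $n\ge3$, and choose $m$ for $x$ as in Lemma \ref{split}. The two diagonal blocks, which overlap in the index $m$, define a map
\[
\pi:X_n\to X_m\times X_{n-m+1}.
\]
By induction we have pairs $(f_1,S_1)$ and $(f_2,S_2)$ for the two components of $\pi(x)$. Let $f_0=\pi^*(f_1f_2)$ and $Y=\pi^{-1}(S_1\times S_2)$.

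The map $\pi$ is equivariant for the surjection $U_n\to\overline U_m\times\overline U_{n-m+1}$. The kernel of this surjection is $1+\mathfrak k$, where
\[
\mathfrak k=\mathfrak b\oplus ke_{1,m}\oplus ke_{m,n},\qquad \mathfrak b=\langle e_{i,j}:i<m<j\rangle .
\]
So any point of $(X_n)_{f_0}$ with values in an affine scheme can be moved into $Y$ by an element of $U_n$, unique up to $1+\mathfrak k$.

The products $\mathfrak k\n_n$ and $\n_n\mathfrak k$ lie in $\mathfrak b$, and $\mathfrak k\mathfrak b=\mathfrak b\mathfrak k=0$. Hence, for $\eta\in\mathfrak k$,
\[
(1+\eta)r(1+\eta)^{-1}=r+[\eta,r],
\]
and $[\eta,r]$ takes values in $\mathfrak b$ and depends only on $\pi(r)$. Put $\overline{\mathfrak k}=\mathfrak k/ke_{1,n}$ and $C_0=\Hom(\g,\mathfrak b)$. Then $Y$ is a closed subscheme of $S_1\times S_2\times C_0$, and $1+\mathfrak k$ acts on it by translations through a linear map
\[
\delta:\overline{\mathfrak k}_{S_1\times S_2}\to(C_0)_{S_1\times S_2}.
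\]

Since $x\in X_n^\mn$, the map $\delta$ is injective at the point of $S_1\times S_2$ determined by $x$. Choose a linear map $p:C_0\to\overline{\mathfrak k}$ such that $g=\det(p\delta)$ is nonzero there. Let $S\subset Y_g$ be the closed subscheme where $p$ kills the $C_0$-coordinate. Each point of $Y_g$ is moved into $S$ by a unique element of $\overline{\mathfrak k}$. Regarding $g$ as an invariant function on $(X_n)_{f_0}$, we conclude that $\overline U_n\times S\to((X_n)_{f_0})_g$ is an isomorphism.

Finally, $f_0^eg$ extends to a function on $X_n$ for some $e$. After multiplication by a further positive power of $f_0$, the extension is invariant and its nonvanishing locus is $((X_n)_{f_0})_g$. This is the required $f$.
\end{proof}

\begin{para}\label{minproof}
\emph{Proof of Theorem \ref{min}.} Cover $X_n^\mn$ by finitely many of the sets $(X_n)_f$ of Proposition \ref{slice}, and let $\Omega$ be their union. The sheaf $\Omega\zar U_n$ is covered by the open subfunctors $(X_n)_f/U_n=S$, so it is a scheme of finite type. Each $f$ descends to a global function on it, whose nonvanishing locus is the affine scheme $S$. Hence it is quasi-affine, and so is its open subscheme $X_n^\mn\zar U_n$. Now apply Lemma \ref{unframe}. \qed
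\end{para}

\subsection*{A counterexample}

\begin{para}\label{nonsep}
Fix $a\ge3$ and put $n=a+1$. Let $\g$ be free nilpotent of class $n-1$ on generators $x$ and $z$, and let $J=\sum_i e_{i,i+1}$. Define two flag families $r$ and $\tilde r$ over $k[t]$ by $r(x)=\tilde r(x)=J$ and
\[
r(z)=e_{1,n-1}+te_{2,n-1},\qquad \tilde r(z)=e_{2,n}+te_{2,n-1}.
\]
An endomorphism of any fiber is a polynomial in $J$. The matrix $J^2$ annihilates $r(z)$ and $\tilde r(z)$ on both sides, whereas the commutator of $J$ with either has $(1,n)$ entry $\pm1$. So every fiber has endomorphism algebra $\langle1,J^2,\dots,J^{n-1}\rangle$. Both automorphism groups are therefore flat of relative dimension $a$.

For $t\ne0$ the families are conjugate under $u=1-J/t$, since $u\,r(z)=te_{2,n-1}=\tilde r(z)\,u$. At $t=0$ they are not isomorphic, since $r(z)r(x)\ne0$ while $\tilde r(z)\tilde r(x)=0$. Thus the flag representations with flat automorphism group of dimension $a$ have no separated moduli space.
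\end{para}

\section{Beyond the width}\label{Beyond}

From now on $k$ has characteristic zero and $\g$ is nilpotent. Its \emph{class} (the depth, in \cite{DC}) is the largest $d$ with $\g^{(d)}\ne0$. A flag representation over an extension of $k$ is \emph{wide} if its $\ka_i$ are pairwise linearly independent. The width $w$ is the largest integer for which there is a wide representation of dimension $w+1$. We use two results of Dan-Cohen: $w\le d$ \cite[Corollary 5.7]{DC}, and a flag representation of dimension at most $w+1$ is nondegenerate if and only if it is wide \cite[Proposition 9.1]{DC}.

\begin{thm}\label{range}
If $\g$ has width $w\ge2$ and class $d$, then $M_n^\nd(\g)$ is empty for $n>d+1$. For each $d\ge4$ there is a Lie algebra of width $3$ and class $d$ for which $M_n^\nd(\g)$ is nonempty for all $n\le d+1$.
\end{thm}

The first assertion is proved in \ref{bound} and the second in \ref{long}--\ref{long2}.

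\begin{para}\label{bound}
Let $r$ be nondegenerate of dimension $n\ge d+2$ over a field. Its subquotients of dimension $w+1$ are wide, and those of dimension $w+2$ are not. So $\ka_i$ and $\ka_j$ are proportional exactly when $i\equiv j\pmod w$. Rescale the basis so that $\ka_{i+w}=\ka_i$.

For all $x$ and $y$ we have $\ad(x)^{n-2}y=0$. Taking the $(1,n)$ entry under $r$ gives
\[
\sum_{i=1}^{n-1}(-1)^{i-1}\binom{n-2}{i-1}\ka_i(y)\prod_{j\ne i}\ka_j(x)=0 .
\]
Divide by $\prod_j\ka_j(x)$. We get the identity of rational functions
\[
\sum_{c=1}^{w}m_c\,\frac{\ka_c(y)}{\ka_c(x)}=0,\qquad\text{where}\quad m_c=\sum_{i\equiv c}(-1)^{i-1}\binom{n-2}{i-1}.
\]
The terms have poles along distinct hyperplanes, so all the integers $m_c$ vanish. But if $\zeta\in\mathbb C$ is a primitive $w$-th root of unity, then $\sum_c m_c\zeta^{c-1}=(1-\zeta)^{n-2}\ne0$. This is a contradiction.
\end{para}

\begin{rmk}
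The hypothesis $w\ge2$ is needed, as Jordan blocks for $\g=k$ show. The bound implies that the Heisenberg algebra has no nondegenerate representation of dimension four. Thus $A(\n_3,4)$, listed as $3$ in \cite[4.10]{DC}, is in fact undefined.
\end{rmk}

\subsection*{Examples (\ref{sandwich}--\ref{nonaffine})}

Given a generating set $\Sigma$ of $\g$, the \emph{support} of $\ka_i$ is the set of $u\in\Sigma$ with $\ka_i(u)\ne0$. It is nonempty, and if it is a singleton it determines $\ka_i$ up to a scalar.

\begin{lm}\label{sandwich}
Suppose that $[u,[u,v]]\in\g^{(4)}$ for all $u,v\in\Sigma$. Then in any wide representation of dimension four, the supports of $\ka_1,\ka_2,\ka_3$ are pairwise disjoint.
\end{lm}

\begin{proof}
Fix $u\in\Sigma$ and put $c_i=\ka_i(u)$. The $(1,4)$ entry of $r[u,[u,v]]$ vanishes for all $v\in\Sigma$, so
\[
c_2c_3\,\ka_1-2c_1c_3\,\ka_2+c_1c_2\,\ka_3=0 .
\]
If the $\ka_i$ are linearly independent, this is the assertion. Otherwise rescale the basis so that $\ka_2=\ka_1+\ka_3$. The equation then gives $c_3(c_3-c_1)=c_1(c_1-c_3)=0$, whence $c_1=c_3$. As this holds for every $u$, we get $\ka_1=\ka_3$, contrary to wideness.
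\end{proof}

\begin{para}\label{long}
Let $d\ge4$, and let $\g\subset\n_{d+1}$ be generated by the set $\Sigma$ of four matrices
\[
x_c=\sum_{i\equiv c\ (3)}e_{i,i+1}\quad(c\in\mathbb Z/3),\qquad y=\sum_i i\,e_{i,i+3}.
\]
A product of three of the $x_c$ with a repeated factor is zero, and
\[
[x_c,y]=\sum_{i\equiv c\ (3)}e_{i,i+4}=[[[x_c,x_{c+1}],x_{c+2}],x_c].
\]
Hence $[x_c,[x_c,x_{c'}]]=0$ and $[x_c,y]\in\g^{(4)}$, and Lemma \ref{sandwich} applies.

In a wide representation of dimension three, the $(1,3)$ entries of the brackets $[y,v]$ give $\ka_1(y)\ka_2=\ka_2(y)\ka_1$. So $y$ lies in neither support. It follows that in a wide representation of dimension four the supports are $\{x_1\},\{x_2\},\{x_3\}$ in some order. In dimension five this forces $\ka_1$ and $\ka_4$ to be proportional. The natural representation has wide subquotients of dimension four, so $w=3$.
\end{para}

\begin{para}\label{long2}
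We show by induction on $n$ that every $n$-dimensional subquotient $\tau$ of the natural representation is nondegenerate. For $n\le4$ it is wide. Let $n\ge5$, and let $r$ be any flag representation of dimension $n$ over a field with $r_{n-1}$ and $r^1$ nondegenerate. By Lemma \ref{flaglemma}(ii), it is enough to show that each border $l$ of $\tau$ is a border of $r$.

Comparing constellations gives $l\equiv n\pmod3$. On the four-dimensional subquotient of the natural representation which starts at the $i$-th basis vector, $y$ acts as $i\,x_ix_{i+1}x_{i+2}$. These subquotients are therefore pairwise nonisomorphic, and $l\le3$.

All four-dimensional subquotients of $r$ are wide. So the $\ka_i$ of $r$ have supports $\{u_i\}$, where $(u_1,u_2,u_3)$ is a permutation of the $x_c$ and $u_{i+3}=u_i$. Normalize so that $\ka_i(u_i)=1$. If $l=2$, then $\ka_1=\ka_{n-1}$, and $2$ is a border of $r$.

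Suppose that $l=3$, so that $n\ge6$. The $(1,4)$ entry of $r[y,u_3]$ is $\la_{1,3}(y)$, and the $(1,5)$ entry of $r[u_3,[u_3,u_1]]$ is $\la_{1,3}(u_3)$. Both vanish by the relations in \ref{long}. Thus $y$ and $u_3$ act as zero in $r_3$. The same argument applied to the dual of $r$ shows that they act as zero in $r^{n-3}$. Conjugation by $U_3$ changes $\la_{1,3}$ by an arbitrary combination of $\ka_1$ and $\ka_2$. So $r_3$ and $r^{n-3}$ are both isomorphic to the representation with $u_1\mapsto e_{1,2}$, $u_2\mapsto e_{2,3}$ and $u_3,y\mapsto0$. Hence $3$ is a border of $r$.

Thus $M_n^\nd(\g)$ is nonempty for all $n\le d+1$. The class of $\g$ is at most $d$, and by \ref{bound} it is exactly $d$. The proof of Theorem \ref{range} is complete. \qed
\end{para}

\begin{para}\label{second}
Our last example shows that the constellation map need not be affine. Let $\g$ be the Lie algebra over $k$ generated inside $\n_6\otimes k[t_1,t_2]$ by the set $\Sigma$ of seven matrices
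\begin{gather*}
x_1=e_{1,2}+e_{4,5},\qquad x_2=e_{2,3}+e_{5,6},\qquad x_3=e_{3,4},\\
y_j=t_je_{1,3},\qquad z_j=t_je_{4,6}\qquad(j=1,2).
\end{gather*}
The only nonzero products of two generators are $x_1x_2$, $x_2x_3$, $x_3x_1$, $y_jx_3$ and $x_3z_j$. Hence $u^2=uvu=0$ for $u,v\in\Sigma$, and Lemma \ref{sandwich} applies. Call the $y_j$ and $z_j$ \emph{extra}. They commute with every generator other than $x_3$, and
\begin{equation}\label{rels}
[[z_j,x_3],x_1]=[[y_j,x_3],x_2]=[[y_j-z_j,x_3],[x_1,x_2]]=0 .
\end{equation}

We claim that $w=3$. The specializations of $t$ have wide subquotients of dimension four. Suppose there were a wide representation of dimension five. Any three consecutive supports are pairwise disjoint. Two generators $u,v$ in consecutive supports cannot commute, since $r[u,v]$ has a nonzero entry on the second superdiagonal. So a support adjacent to one containing an extra generator is $\{x_3\}$. It follows that the supports of $\ka_2$ and $\ka_3$ contain no extra generator, and that at most one of the other two does. After dualizing if necessary, $\ka_2,\ka_3,\ka_4$ have supports $\{x_1\},\{x_2\},\{x_3\}$ in some order.

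Since $\ka_1$ is not proportional to $\ka_4$, its support contains an extra generator, and $\ka_2$ has support $\{x_3\}$. The $(1,5)$ entry of the last relation in \eqref{rels} now gives $\ka_1(y_j)=\ka_1(z_j)$. The $(1,4)$ entry of the first relation gives $\ka_1(z_j)=0$ if $\ka_3$ has support $\{x_1\}$. That of the second gives $\ka_1(y_j)=0$ if $\ka_3$ has support $\{x_2\}$. So $\ka_1$ kills all extra generators, a contradiction.
\end{para}

\begin{para}\label{nonaffine}
Continuing with this Lie algebra, let $r(t)$ be the evident six-dimensional family over $\mathbb A^2$. Its constellation is constant. Its subquotients of dimension at most four are wide. Those of dimension five have $2$ as their only border. As $w=3$, that border is shared by every five-dimensional flag representation with wide four-dimensional subquotients, so they are nondegenerate too.

The only possible border of $r(t)$ is $3$. Since $y_j$ acts by $t_je_{1,3}$ in $r(t)_3$ and by zero in $r(t)^3$, this is a border exactly when $t=0$. Hence $A(\g,6)=2$, and $r(t)$ is nondegenerate exactly when $t\ne0$. The base being reduced, we obtain a morphism from $\mathbb A^2\setminus\{0\}$ to a fiber $F$ of the constellation map of $M_6^\nd(\g)$.

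Suppose that $F$ is affine. Then this morphism extends to $\mathbb A^2$. Compose the extension with the two maps $M_6^\nd\to M_3^\nd$ given by $r\mapsto r_3$ and $r\mapsto r^3$. Because $M_3^\nd$ is separated, the composites are $t\mapsto r(t)_3$ and $t\mapsto r(t)^3$ on all of $\mathbb A^2$. These agree at the origin. So the origin maps to a nondegenerate representation having $3$ as a border, contradicting $A(\g,6)=2$. Therefore $F$ is quasi-affine but not affine.
\end{para}

\end{document}
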